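\documentclass[11pt]{amsart}
\usepackage{amssymb}
\evensidemargin\oddsidemargin

\newtheorem*{Theo}{Theorem}
\newtheorem*{Coro}{Corollary}
\newtheorem*{Prop}{Proposition}
\newtheorem{Lemm}{Lemma}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\de{\delta}
\def\eps{\varepsilon}
\def\s{\sigma}
\def\fa{f_\a}
\def\Xa{X_\a}
\def\ii{{\rm i}}
\def\EE{{\mathbb E}}
\def\CC{{\mathbb C}}
\def\Un{{\bf 1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The bell-shape in the complex plane]{Positive stable densities and the bell-shape in the complex plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $n$-th derivative of the positive $\a$-stable density is known to vanish exactly $n$ times on the half-line. We find the largest complex sector around the half-line in which it has no other zero, and we do the same for the derivatives of any real order $\nu\ge0$. In particular, all zeroes in $\CC\setminus(-\infty,0]$ are real if and only if $\a\le3/5$. For $\a\le1/3$, the Wright function $\phi(-\a,-\nu;z)$ has only real zeroes.
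\end{abstract}

\maketitle

\section{Introduction}

A smooth density on an open interval is called bell-shaped if, for each $n$, its $n$-th derivative tends to zero at the endpoints and has exactly $n$ zeroes in between. For an analytic density, one may ask in which complex domain this count remains valid. We answer this question for the density $\fa$ of the positive stable random variable $\Xa$, normalised by $\EE[e^{-\lambda\Xa}]=e^{-\lambda^\a}$ with $0<\a<1$.

Throughout, we set $\b=1-\a$ and $\de=\pi\b$. For real $\nu$, consider the entire function of Wright
$$W_\nu(z)\;=\;\phi(-\a,-\nu;-z)\;=\;\sum_{k\ge0}\frac{(-z)^k}{k!\,\Gamma(-\nu-\a k)},$$
and put
\begin{equation}\label{Frac}
\fa^{(\nu)}(x)\;=\;x^{-\nu-1}\,W_\nu(x^{-\a}).
\end{equation}
This function has Laplace transform $\lambda^\nu e^{-\lambda^\a}$, see Section 2.3 in \cite{GLM}, and its derivative is $\fa^{(\nu+1)}$. For $\nu\ge0$ it is the Riemann--Liouville derivative of order $\nu$ of $\fa$, which is the ordinary derivative when $\nu$ is an integer. Formula (\ref{Frac}) continues it to the Riemann surface of the logarithm. Wright \cite{Wr} proved that for some $A,C>0$,
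\begin{equation}\label{Asym}
W_\nu(z)\;\sim\;A\,z^{(\nu+1/2)/\b}\,e^{-Cz^{1/\b}},\qquad z\to\infty,
\end{equation}
uniformly on the closed subsectors of $|\arg z|<\min(3\de/2,\pi)$. See also Theorem 2.1.3 in \cite{GLM}.

The situation on the real line is well understood. The unimodality of $\fa$ goes back to Ibragimov and Chernin \cite{IC}, and its bell-shape was proved by Simon \cite{S}. Kwa\'snicki \cite{K} extended the latter to a large class containing all stable densities. His theorem also applies to fractional integrals of $\fa$, and so gives the number of sign changes of $\fa^{(\nu)}$. Kwa\'snicki and Simon \cite{KS} then showed that this class contains every bell-shaped function. These works count sign changes and do not locate complex zeroes.

Two kinds of results are available off the real line. The first concerns $\nu=0$. For $\a\le1/2$ the density $\fa$ is hyperbolically completely monotone \cite{BS}, and hence has no zero in $\CC\setminus(-\infty,0]$. More generally, Fourati's exponential representation \cite{F} shows that $W_0(z)/z$ has no zero in $|\arg z|\le\de$, for every $\a$. The second kind concerns zeroes of large modulus, see \cite{Wr,L} and Section 2.4 in \cite{GLM}. For $\a\le1/3$, all but finitely many zeroes of $W_\nu$ are real. For $\a>1/3$, there are infinitely many zeroes whose arguments tend to $\pm3\de/2$. The only exception is the Hermite case, where $\a=1/2$ and $2\nu$ is a non-negative integer. We show that non-real zeroes never enter the sector bounded by these two directions, whatever their modulus and whatever the order of differentiation.

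\begin{Theo}
Let $\nu\ge0$.

{\em (a)} If $\a>1/3$, then $W_\nu$ has exactly $\lceil\nu\rceil$ zeroes in $\{z\neq0,\ |\arg z|\le3\pi(1-\a)/2\}$. They are positive and simple.

{\em (b)} If $\a\le1/3$, then all zeroes of $W_\nu$ are real. Exactly $\lceil\nu\rceil$ of them are positive, and these are simple.
\end{Theo}

By the asymptotic results just recalled, the angle in (a) is optimal for every $(\a,\nu)$ outside the Hermite case: each wider sector contains infinitely many non-real zeroes. In terms of densities, we obtain the following.

\begin{Coro}
For every $n\ge0$, the function $\fa^{(n)}$ has exactly $n$ zeroes in the sector
$$|\arg x|\;<\;\frac{\pi}{\a}\,\min\left(1,\frac{3(1-\a)}2\right),$$
all positive and simple. Its zeroes in $\CC\setminus(-\infty,0]$ are all real if and only if $\a\le3/5$. Its zeroes in $\{\re x>0\}$ are all real if and only if $\a\le3/4$.
\end{Coro}

The proof uses neither total positivity nor the earlier results on the bell-shape. We write $W_\nu$ as the difference of two rotated copies of a moment generating function $H$, and show that one copy dominates the other on a suitable ray. On $\arg z=\de$ this is immediate, as Fourati \cite{F} observed for $\nu=0$, and the argument principle then gives the count. The main work is on the critical ray $\arg z=3\de/2$, where neither copy is exponentially large. There, a saddle-point change of variable expresses $H$ through a Bernstein function. Lower bounds then follow from the monotonicity of a density, an idea which goes back to P\'olya \cite{P}. Section 3 deals with the powers and the logarithm of $\Xa$, and with two-sided densities.

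\section{Proof of the theorem}

Fix $\nu\ge0$ and set
$$b=\nu+1\ge1,\qquad\g=1/\a,\qquad\eps=\g-1=\b/\a,\qquad c=b\g.$$
Let $V=\Gamma_b/b$, where $\Gamma_b$ is a standard Gamma variable with parameter $b$, and let
$$H(z)\;=\;\EE\big[e^{czV^\a}\big].$$
This is an entire function with positive Taylor coefficients. Its order is at most $1/\b$ by Young's inequality. The reflection formula gives
\begin{equation}\label{Series}
W_\nu(z)\;=\;\frac1\pi\sum_{k\ge0}\frac{\Gamma(b+\a k)}{k!}\,\sin(\pi b-k\de)\,z^k,
\end{equation}
that is,
\begin{equation}\label{Diff}
W_\nu(\g b^\b z)\;=\;\frac{\Gamma(b)}{2\pi\ii}\left(e^{\ii\pi b}H(ze^{-\ii\de})-e^{-\ii\pi b}H(ze^{\ii\de})\right).
\end{equation}
We begin by counting the zeroes in a smaller sector. The extra generality will serve in Section 3.1.

\begin{Lemm}\label{Count}
Let $E(z)=\sum a_kz^k$ be entire, with $a_k>0$ for all $k$, except that $a_0=0$ is allowed when $\nu$ is an integer. Suppose that $W(z)=\sum a_k\sin(\pi b-k\de)z^k$ has asymptotics of the form {\em (\ref{Asym})}, uniformly in $|\arg z|\le\de$. Then $W$ has exactly $\lceil\nu\rceil$ zeroes in $\{z\ne0,\ |\arg z|\le\de\}$, counted with multiplicity.
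\end{Lemm}

\begin{proof}
Set $G(z)=z^{-(\nu+1/2)/\b}e^{Cz^{1/\b}}W(z)$. For $r>0$, the number $G(re^{\ii\de})$ is a positive multiple of
$$E(r)-e^{-2\ii\pi b}E(re^{2\ii\de}).$$
It has positive real part, since $|E(re^{2\ii\de})|<E(r)$. By symmetry and (\ref{Asym}), we have $\re G>0$ on both boundary rays and on all large arcs of the sector.

Apply the argument principle to the part of the sector where $\rho<|z|<1/\rho$, and let $\rho\to0$. Along the two segments and the large arc taken together, $\arg G$ changes by less than $\pi$ in absolute value. Along the small arc it changes by $2\pi(\nu+1/2-m\b)+o(1)$, where $m$ is the order of vanishing of $W$ at the origin. Hence the number $N$ of zeroes satisfies
$$\nu-m\b\;\le\;N\;\le\;\nu+1-m\b.$$
If $\nu$ is not an integer, then $m=0$ and $N=\lceil\nu\rceil$. If $\nu$ is an integer, then $m=1$ and $N=\nu$.
\end{proof}

To go further we need two-sided bounds on $H$. Let $\re w>0$. Rotating the half-line of integration in the definition of $H$ onto $\{ws^\g,\ s>0\}$, we get
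\begin{equation}\label{Rot}
H(z)\;=\;Kw^b\int_0^\infty s^{c-1}e^{-bws^\g+czw^\a s}\,ds,\qquad K=\frac{\g b^b}{\Gamma(b)}\cdot
\end{equation}
If $\arg z=\de/2+\eta$ with $0<\eta\le\pi\a/2$, the choice $w=e^{\ii(\pi/2-\eta/\a)}$ makes $zw^\a$ purely imaginary. Therefore
\begin{equation}\label{Crude}
|H(re^{\ii(\de/2+\eta)})|\;\le\;\big(\sin(\eta/\a)\big)^{-b},\qquad r>0.
\end{equation}
Next, introduce
$$Z(w)=(w-1)w^{-\a}\qquad\mbox{and}\qquad T(s)=b(s^\g-\g s+\eps).$$
The function $T$ is strictly convex, with minimum $T(1)=0$. For $\tau\ge0$, formula (\ref{Rot}) reads
\begin{equation}\label{Saddle}
H(Z(w)-\tau w^{-\a})\;=\;w^be^{b\eps w}\int_0^\infty e^{-wT(s)}\,e^{-c\tau s}\,Ks^{c-1}e^{-cs}\,ds.
\end{equation}
Restrict the finite measure $Ks^{c-1}e^{-cs}ds$ to $(0,1)$, resp.\ to $(1,\infty)$, and let $M_-$, resp.\ $M_+$, be the density on $(0,\infty)$ of its image under $T$. Put $M=M_-+M_+$ and
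$$B(w)\;=\;w\int_0^\infty e^{-wy}M(y)\,dy,$$
so that
\begin{equation}\label{Bern}
H(Z(w))\;=\;w^{b-1}e^{b\eps w}B(w).
\end{equation}

\begin{Lemm}\label{Sand}
The functions $M_\pm$ are non-increasing. For $\s=\re w>0$, one has $|B(w)|\ge B(\s)$ and
\begin{equation}\label{Two}
\s|w|^{b-1}\Lambda(\s)\;\le\;|H(Z(w))|\;\le\;|w|^b\Lambda(\s),
\end{equation}
where $\Lambda(\s)=\s^{-1}e^{b\eps\s}B(\s)$. Moreover, $\Lambda(1)=1$ and $\Lambda$ is strictly increasing on $[1,\infty)$.
\end{Lemm}

\begin{proof}
On each branch, $M_\pm(T(s))$ is a constant multiple of $s^{c-1}e^{-cs}/|s^\eps-1|$. This function decreases on $(1,\infty)$. On $(0,1)$, since $c\ge\g$, its logarithmic derivative is
$$c\left(\frac1s-1\right)-\frac1s+\frac{\eps s^{\eps-1}}{1-s^\eps}\;\ge\;\frac{\eps}{s-s^\g}-\g\;\ge\;0,$$
where the last inequality follows from $\g s\le s^\g+\eps$. Since $M_-$ vanishes beyond $T(0)$, both $M_\pm$ are non-increasing. With the positive measure $\mu=-dM$, we have
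$$B(w)\;=\;\int_0^\infty(1-e^{-wy})\,\mu(dy),$$
so that $B$ is a Bernstein function. The two expressions for $B$ give
$$B(\s)\;\le\;\re B(w)\;\le\;|B(w)|\;\le\;|w|B(\s)/\s,$$
and (\ref{Two}) follows.

Finally, $\Lambda(\s)=\EE[e^{(\s-1)(cV^\a-bV)}]$ by (\ref{Rot}). This function is strictly convex, with $\Lambda(1)=1$ and $\Lambda'(1)=c(\EE[V^\a]-\a)$. Jensen's inequality for the size-biased law of $V$ gives $\EE[V^\a]\ge\EE[V^2]^{-\b}\ge2^{-\b}\ge\a$.
\end{proof}

The preimages of rays under $Z$ are explicit. For $0<\theta<\pi/2$, consider the curve
\begin{equation}\label{Curve}
w\;=\;\frac{\sin(\theta+\a\psi)}{\sin(\theta-\b\psi)}\,e^{\ii\psi}\;=\;1+\frac{\sin\psi}{\sin(\theta-\b\psi)}\,e^{\ii(\theta+\a\psi)},
\end{equation}
where $0<\psi<\theta/\b$ and $\theta+\a\psi\le\pi/2$. It starts from $w=1$, stays in $\{\re w\ge1\}$, and satisfies $\arg Z(w)=\theta$. If $\theta\le\de/2$, then $\psi$ runs over all of $(0,\theta/\b)$, we have $\re w>1$, and $|Z(w)|$ runs from $0$ to $\infty$. Since $Z$ also maps $(1,\infty)$ onto $(0,\infty)$, we deduce from (\ref{Two}) and symmetry that
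\begin{equation}\label{One}
|H(z)|\;>\;1\qquad\mbox{for $z\ne0$ and $|\arg z|\le\de/2$.}
\end{equation}

When $\a$ is close to $1/3$, finer estimates are needed. They involve the non-decreasing function
$$\Psi(\rho)\;=\;\int_0^\infty\min(2,\rho y)\,\mu(dy)\;=\;\rho\int_0^{2/\rho}M(y)\,dy.$$

\begin{Lemm}\label{Fine}
Suppose $1/3<\a<2/5$. For $\s=\re w>0$, one has
$$\left|\frac{B'(w)}{B(w)}-\frac1{3w}\right|\;\le\;\frac2{3\s}\qquad\mbox{and}\qquad|B(w)|\;\ge\;0.21\,\Psi(|w|).$$
\end{Lemm}

\begin{proof}
Here $3/2<\eps<2$ and $c>5/2$. We first show that $y^{1/3}M(y)$ is non-increasing. It suffices to check that
$$L(s)\;=\;\frac{c-1}s-c+\frac{T'(s)}{3T(s)}-\frac{T''(s)}{T'(s)}$$
is negative on $(1,\infty)$ and positive on $(0,1)$. For $s>1$, this holds because $T''$ increases, so that $T'^2\le2TT''$. For $s=1-d<1$, the concavity of $|T'|=c(1-s^\eps)$ gives $T\ge d|T'|/2$. Also, since $\eps<2$,
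$$\frac{T''}{|T'|}\;=\;\frac{\eps}{s(s^{-\eps}-1)}\;\ge\;\frac{2s}{1-s^2}\;=\;\frac1d-\frac1{2-d}\cdot$$
Hence
$$L(s)\;\ge\;\frac{5d-2}{2(1-d)}+\frac1{3d}-\frac1{2-d}\;=\;\frac{d\,\big((6-2/d)^2+8-15d\big)}{6(1-d)(2-d)}\cdot$$
The numerator is positive, as one sees on each of $(0,1/2]$, $[1/2,2/3]$ and $[2/3,1)$.

It follows that $B'(w)-B(w)/(3w)$ is the Laplace transform of the positive measure $-y^{2/3}d(y^{1/3}M)$. By the concavity of $B$, its modulus is at most
$$B'(\s)-\frac{B(\s)}{3\s}\;\le\;\frac{2B(\s)}{3\s}\;\le\;\frac{2|B(w)|}{3\s}\cdot$$
This is the first estimate.

For the second one, observe that $M$ is a positive mixture of the functions $y^{-1/3}\Un_{(0,a)}(y)$. After rescaling, it is enough to prove that for $w=e^{\ii\psi}$ with $|\psi|<\pi/2$, and for all $a>0$,
$$\re\left(e^{2\ii\psi/3}\int_0^ae^{-wy}y^{-1/3}dy\right)\;\ge\;0.21\int_0^{\min(a,2)}y^{-1/3}dy.$$
For $0\le y\le2$ we have $|2\psi/3-y\sin\psi|<1.07$, the maximum being attained at $y=2$ and $\cos\psi=1/3$. Moreover, the mean of $y$ under the weight $y^{-1/3}$ on $(0,a)$ is $2a/5$. The case $a\le2$ thus follows from Jensen's inequality and $e^{-4/5}\cos(1.07)>0.215$. For $a\ge2$, the right-hand side is less than $0.51$, whereas the left-hand side equals
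$$\Gamma(2/3)-\re\int_0^\infty e^{-aw-u}(aw+u)^{-1/3}du\;\ge\;\Gamma(2/3)-2^{-1/3}\;>\;0.56.$$
\end{proof}

We can now prove the key inequality.

\begin{Prop}
If $\a>1/3$, then $|H(re^{5\ii\de/2})|<|H(re^{\ii\de/2})|$ for every $r>0$.
\end{Prop}

\begin{proof}
Write $z_1=re^{\ii\de/2}=Z(w_1)$, with $w_1$ on the curve (\ref{Curve}) of angle $\de/2$. Set $\psi_1=\arg w_1=\pi/2-\varphi$ and $\s_1=\re w_1>1$. Then
\begin{equation}\label{Wone}
|w_1|=\frac{\cos\a\varphi}{\sin\b\varphi},\qquad|w_1-1|=\frac{\cos\varphi}{\sin\b\varphi},\qquad\s_1-1=\frac{\cos\varphi\,\sin\a\varphi}{\sin\b\varphi}\cdot
\end{equation}
We distinguish three ranges of $\a$.

\medskip

(i) Suppose $2/5\le\a\le4/5$. Then $\cos(5\de/2)\le0$, so that $|H(re^{5\ii\de/2})|\le1$. We conclude by (\ref{One}).

\medskip

(ii) Suppose $\a>4/5$. By Lemma \ref{Sand}, we have $|H(z_1)|\ge\s_1^b\Lambda(\s_1)>\s_1^b$. If $\s_1\ge1/\sin(2\de/\a)$, we conclude by (\ref{Crude}) with $\eta=2\de$.

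Otherwise, consider the curve (\ref{Curve}) of angle $5\de/2$, along which $|w|$ goes from $1$ to $1/\sin(2\de/\a)$. Let $w_2=\s_1e^{\ii\psi_2}$ be its first point of modulus $\s_1$. The argument of $1-1/w_2$ is $5\de/2-\b\psi_2\in[2\de,\pi/2)$, whence
$$\sin\psi_2\;\ge\;(\s_1-\cos\psi_2)\tan2\de\;\ge\;2\de(\s_1-1).$$
On the other hand, by (\ref{Wone}),
$$\sin\psi_1\;=\;(\s_1-1)\frac{\sin\b\varphi}{\sin\a\varphi}\;\le\;\frac{\de(\s_1-1)}{2\a}\;\le\;\frac5{16}\sin\psi_2.$$
Thus $t=\tan^2\psi_1$ satisfies $9t\le\sin^2\psi_2$. Also $\b\s_1\le1$, since $\s_1=|w_1|\sin\varphi$ and $\sin\b\varphi\ge\b\sin\varphi$. Therefore
\begin{align*}
\s_1^{2\a}r^2\;&=\;(\s_1-1)^2(1+t)^\b+(2\s_1-1)\,t\,(1+t)^{-\a}\\
&\le\;(\s_1-1)^2+3\s_1t\;\le\;(\s_1-1)^2+2\s_1(1-\cos\psi_2)\;=\;\s_1^{2\a}|Z(w_2)|^2.
\end{align*}
By continuity, some point $w$ of the curve between $1$ and $w_2$ satisfies $Z(w)=re^{5\ii\de/2}$. Since $1\le\re w<|w|\le\s_1$, Lemma \ref{Sand} gives $|H(Z(w))|<\s_1^b\Lambda(\s_1)\le|H(z_1)|$.

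\medskip

(iii) Suppose $1/3<\a<2/5$. Set
$$\eta=\pi(3\a-1)\in(0,\pi/5),\qquad\theta_2=2\pi-5\de/2=\de/2+\eta<\pi/2,\qquad z_2=re^{\ii\theta_2}.$$
By conjugation, we must show that $|H(z_2)|<|H(z_1)|$. Let $\s_0=0.9/\eps\in(0.45,0.6)$. Starting from $w_1$ at $\theta=\de/2$, we follow the solution $w=w(\theta)$ of $Z(w)=re^{\ii\theta}$ until either $\theta=\theta_2$ or $\re w=\s_0$. This solution remains bounded, stays in the upper half-plane, and satisfies
$$\arg(w-1)=\theta+\a\arg w,\qquad w'=\frac{\ii w(w-1)}{\a(1+\eps w)}\cdot$$
In particular $\re(w'/w)<0$, so that $|w|$ decreases.

We claim that $|H(re^{\ii\theta})|$ decreases too. Consider the angle
$$\omega\;=\;\arg(w-1)+\arg\frac{\eps w+1/3}{\eps w+1}\cdot$$
The first term is at least $\de/2>54^\circ$. It is at most $90^\circ+\arctan0.55<119^\circ$ if $\im w\ge1$, and at most $90^\circ+0.4\arctan(1/0.45)<119^\circ$ if $\im w\le1$. Since $\re(\eps w+1)\ge1.9$, the quotient in the second term lies in the upper half of the disc with centre $4.7/5.7$ and radius $1/5.7$. Its argument is thus between $0$ and $\arcsin(1/4.7)<13^\circ$. Consequently $\sin\omega\ge\sin132^\circ>20/27$. By (\ref{Bern}) and Lemma \ref{Fine},
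\begin{align*}
\frac{d}{d\theta}\log|H(re^{\ii\theta})|\;&\le\;\re\left[\left((b-1)\frac{1+\eps w}{w}+\frac{\eps w+1/3}{w}\right)w'\right]+\frac{2|w'|}{3\s_0}\\
&\le\;-\frac{b-1}{\a}\im w-\eps|w'|\left(\sin\omega-\frac{20}{27}\right)\;<\;0.
\end{align*}
This proves the claim, and we are done if $\theta_2$ is reached.

We may hence assume that the solution stops at some $\theta_3<\theta_2$, at a point $w_3=\s_0+\ii t_3$ with $|w_3|\le|w_1|$. By the concavity of the arctangent and $\b\s_0=0.9\a$, we have
$$\eta\;>\;\theta_3-\frac\de2\;=\;\arctan\frac{1-\s_0}{t_3}+\a\arctan\frac{\s_0}{t_3}\;\ge\;\arctan\frac{1-0.9\a}{t_3}\cdot$$
This gives the first of the following inequalities, and the second comes from (\ref{Wone}) and $\a<\b$:
\begin{equation}\label{Far}
t_3\;>\;(1-0.9\a)\cot\eta,\qquad\eps(\s_1-1)\;\ge\;\cos\varphi.
\end{equation}

Assume first $\a\ge4/11$. We have $t_3>0.64\cot(\pi/5)>0.88$, so that $x=|w_3-1|^2>0.93$. Since $|w_3|^2\le x+0.2$, we get $r^2\ge x/(x+0.2)>0.81$. If we had $\varphi\ge\pi/3$, then (\ref{Wone}) would give $r\le|w_1-1|\le1/(2\sin(\pi/5))<0.9$. Hence $\varphi<\pi/3$, and $|w_1|\ge\cos24^\circ/\sin40^\circ>\sqrt2$. Using (\ref{Bern}), (\ref{Far}) and $|B(w_1)|\ge B(1)=e^{-b\eps}$, we obtain
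$$|H(z_1)|\;\ge\;|w_1|^{b-1}e^{b\eps(\s_1-1)}\;\ge\;2^{(b-1)/2}e^{b/2}\;>\;2^{b/2}.$$
Since $\eta/\a=\pi(3-\g)\ge\pi/4$, the bound (\ref{Crude}) gives $|H(z_2)|\le2^{b/2}$, as required.

Assume finally $\a<4/11$. Then $|w_1|\ge t_3>(7.4/11)\cot(\pi/11)>2.29$. By (\ref{Wone}) we get $\b\varphi<0.46$, so that $\varphi<0.73$ and $\cos\varphi>0.74$. As $\eps>1.75$, we deduce from (\ref{Far}) that $\eps\s_1>2.49$. Since $0.21\,e^{1.59}>1$, Lemma \ref{Fine} yields
\begin{equation}\label{Last}
|H(z_1)|\;>\;|w_1|^{b-1}e^{0.9b}\,\Psi(|w_1|).
\end{equation}
It remains to bound $|H(z_2)|$ by the right-hand side.

To do so, we first put $z_2$ in the form required by (\ref{Saddle}). Let $w=\s_0+\ii t$ with $0\le t\le t_3$, and set $h(t)=\im(z_2w^\a)-t$. Clearly $h(0)>0$. The point $z_2w_3^\a$ is obtained by rotating $w_3-1$, whose argument lies in $(90^\circ,119^\circ)$, through the angle $\theta_2-\theta_3\in(0,36^\circ)$. Hence $h(t_3)<0$ and $\re(z_2w_3^\a)<0$. Let $t_4$ be the largest zero of $h$ in $(0,t_3)$, and $w_4=\s_0+\ii t_4$. The function $t\mapsto|Z(\s_0+\ii t)|$ is increasing because $\s_0^2>\a(1-\s_0)^2$. Thus, for $t_4\le t<t_3$,
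$$0\;<\;\im(z_2w^\a)\;\le\;t\;<\;|w-1|\;<\;|z_2w^\a|.$$
It follows that $\re(z_2w^\a)$ stays negative on this interval. At $t=t_4$, the number $z_2w^\a$ has the same imaginary part as $w-1$ and a larger modulus. Therefore $z_2=Z(w_4)-\tau w_4^{-\a}$ for some $\tau>0$.

Now apply (\ref{Saddle}) at $w_4$, writing $e^{-c\tau s}$ as an average of the indicators $\Un_{\{s<a\}}$ under a probability measure. On each branch of $T$, such an indicator restricts $y=T(s)$ to an interval $J$. By Fubini's theorem,
$$\left|w_4\int_Je^{-w_4y}M_\pm(y)\,dy\right|\;\le\;\int_0^\infty\min(2,|w_4|y)\,(-dM_\pm(y)).$$
Adding the two branches and averaging, we obtain $|H(z_2)|\le|w_4|^{b-1}e^{0.9b}\,\Psi(|w_4|)$. Since $|w_4|\le|w_1|$, a comparison with (\ref{Last}) finishes the proof.
\end{proof}

\noindent
{\bf End of the proof.} Let $n=\lceil\nu\rceil$. By (\ref{Frac}) and (\ref{Asym}), the function $\fa^{(\kappa)}$ tends to zero at both ends of $(0,\infty)$ for every $\kappa>-1$. Applying Rolle's theorem $n$ times, starting from $\kappa=\nu-n$, we see that $W_\nu$ has at least $n$ distinct positive zeroes. By (\ref{Series}) and Lemma \ref{Count}, they are simple and they are the only zeroes in $\{z\ne0,\ |\arg z|\le\de\}$.

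Consider next the function
$$R(z)\;=\;\frac{H(ze^{\ii\de})}{H(ze^{-\ii\de})}\qquad\mbox{on the sector}\qquad S=\{\de\le\arg z\le\min(3\de/2,\pi)\}.$$
By (\ref{One}), it is analytic on $S$ and $|R(z)|\le H(|z|)$. On the ray $\arg z=\de$ we have $|R|<1$, because $H$ has positive coefficients. On the other boundary ray we have $|R|<1$ if $\a>1/3$, by the Proposition, and $|R|=1$ if $\a\le1/3$, by conjugation.

The order of $H$ is at most $1/\b$ and the opening of $S$ is at most $\pi\b/2$, so the Phragm\'en--Lindel\"of principle gives $|R|\le1$ on $S$. Since $R(0)=1$, the function $R$ is not constant, and $|R|<1$ in the interior of $S$. By (\ref{Diff}), the function $W_\nu$ has no non-real zero in $S$. The same holds in the conjugate sector, which proves both (a) and (b). \qed

\section{Remarks and open questions}

\subsection{Powers and logarithm}
Lemma \ref{Count} and Rolle's theorem alone give a short proof of the theorem of \cite{S}. The same argument shows that {\em the densities of $\Xa^p$ for every $p>0$, and of $\log\Xa$, are bell-shaped}.

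Indeed, these densities are $(px)^{-1}W_0(x^{-\a/p})$ and $W_0(e^{-\a x})$. With $D=z\,d/dz$, their $n$-th derivatives are positive multiples of
$$(-1)^n\prod_{j=1}^n\Big(j+\frac{\a}{p}D\Big)W_0(z)\qquad\mbox{and}\qquad(-D)^nW_0(z),$$
evaluated at $z=x^{-\a/p}$ and $z=e^{-\a x}$ respectively. The equivalence (\ref{Asym}) holds on a sector wider than $|\arg z|\le\de$, so it can be differentiated there by Cauchy's formula. Together with (\ref{Series}), this shows that both functions satisfy the assumptions of Lemma \ref{Count} with $\nu=n$. The $n$-th derivatives have thus at most $n$ zeroes. All derivatives vanish at both ends, so they have exactly $n$ zeroes by Rolle's theorem.

The statement on $\log\Xa$ was conjectured in Section 3.1 of \cite{S}, and it can also be read off from the criterion of \cite{K}. Since bell-shaped laws are infinitely divisible \cite{KS}, the statement on powers implies that $\Xa^p$ is infinitely divisible for all $p>0$. We refer to Wang \cite{Wa} for the infinite divisibility of arbitrary real powers.

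\subsection{Two-sided stable densities}
For $\a>1/2$, the function $g=\a W_{\a-1}$ is a spectrally negative stable density of index $1/\a$ on the real line, by Zolotarev's duality \cite{Z}. One has $zg(z)=W_0(z)$ and $g^{(n)}=(-1)^n\a W_{(n+1)\a-1}$. The Theorem shows that for every $n\ge0$, the entire function $g^{(n)}$ has exactly $\lceil(n+1)\a\rceil-1$ zeroes in $\{z\ne0,\ |\arg z|\le3\pi(1-\a)/2\}$, all positive and simple. See \cite{FS} for earlier results on the positive zeroes of Wright functions.

Our theorem does not cover stable laws with jumps of both signs. In the strictly stable case, a formula like (\ref{Diff}) remains valid on each half-line, with another rotation angle. It would be interesting to determine, for each $n$, the largest sectors in which the $n$-th derivative of such a density has only real zeroes.

\end{document}
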